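\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{On the number of $n$-dimensional representations of a simple Lie algebra, uniformly in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Romik's asymptotic formula for the number of $n$-dimensional representations of $SU(3)$ to all complex simple Lie algebras, with an error term that is uniform as the rank grows with $n$. For $SU(N)$ the formula holds throughout the range $N\le\sqrt{\log n/\log\log n}$. We find the exact range in which its leading term governs the logarithm of the count. We also prove a less explicit saddle point formula whenever the rank is $n^{o(1)}$, and show that this range is optimal. The main tool is a subdivision of the Weyl chamber that yields bounds for the Witten zeta function with controlled dependence on the rank.
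\end{abstract}

\section{Introduction}

\subsection{Asymptotic enumeration of representations}

For a complex simple Lie algebra $\g$, let $r_\g(n)$ be the number of isomorphism classes of $n$-dimensional representations of $\g$, or equivalently of the corresponding simply connected compact group. Complete reducibility gives
\begin{equation}\label{eq:F}
F(t):=\log\sum_{n=0}^\infty r_\g(n)e^{-nt}=-\sum_V\log\left(1-e^{-t\dim V}\right)\qquad(\re t>0),
\end{equation}
where $V$ runs over the irreducible representations. For $\mathfrak{sl}_2$ this is the generating function of integer partitions, whose asymptotics are due to Hardy and Ramanujan \cite{HR}. Romik \cite{romik} proved that
\begin{equation}\label{eq:romik}
r_{\mathfrak{sl}_3}(n)\sim A_0\,n^{-3/5}\exp\left(A_1n^{2/5}-A_2n^{3/10}-A_3n^{1/5}-A_4n^{1/10}\right)
\end{equation}
with explicit constants, and asked for analogues for the other simple Lie algebras.

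Bringmann and Franke \cite{BF} refined \eqref{eq:romik} to a complete asymptotic expansion. Bridges, Brindle, Bringmann and Franke \cite{BBBF} proved a general theorem on infinite products and applied it to $\mathfrak{so}_5$; see also \cite{DT,OY} for theorems of this kind. Rutard \cite{rutard} considered $\g_2$, and Au \cite{au} obtained explicit formulas in ranks two and three. Bridges, Bringmann and Nazaroglu \cite{BBN} carried out the saddle point analysis for $\mathfrak{sl}_N$ with $N$ fixed, in order to study random representations. In all of these results the algebra is fixed, and the error terms depend on it in an unspecified way. Here we let both $\g$ and $n$ vary.

Throughout, $\g$ has rank $\ell\ge2$, Coxeter number $h$, and $M=\ell h/2$ positive roots. We write
$$a=\ell/M=2/h,\qquad b=M+\ell,$$
so that $b$ is the dimension of a Borel subalgebra. The letters $C,c$, and the constants implied by $O$ and $\asymp$, denote positive \emph{absolute} constants unless a subscript says otherwise.

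Let $\zeta_\g(s)=\sum_V(\dim V)^{-s}$ be the Witten zeta function, and let $R(x)$ be the number of irreducible representations of dimension at most $x$. For fixed $\g$ one has $R(x)\sim vx^a$, where $v$ is a volume defined in Section~\ref{sec:count} (see \cite{cahn,LL,HS}). Matuzas \cite{mat1} evaluated it as
$$v=\frac{(2\pi)^{\ell/2}\sqrt{\det\mathsf C}}{|W|\,\Gamma(1-1/h)^\ell}\prod_{i=1}^{\ell}\big((d_i-1)!\big)^{a}\prod_{i=1}^{\ell-1}\Gamma(1-d_i/h),$$
where $\mathsf C$ is the Cartan matrix and $d_1\le\dots\le d_\ell=h$ are the degrees of the Weyl group $W$. Our proofs do not use this evaluation. Put
\begin{gather*}
\mu=v\,\Gamma(1+a)\zeta(1+a),\qquad t_0=(a\mu/n)^{M/b},\\
A=\frac b\ell\,(a\mu)^{M/b},\qquad K=\frac{(a\mu)^{M/(2b)}}{\sqrt{2\pi(1+a)}}.
\end{gather*}
Given a positive integer $L$, define the finite sums
\begin{align}
D(t)&=\sum_{-La\le s_0<a}\ \Res_{s=s_0}\Big[\Gamma(s)\zeta(s+1)\zeta_\g(s)t^{-s}\Big],\label{eq:D}\\
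E(n)&=D(t_0)+\sum_{k=1}^{7\ell}\frac{(-1)^k}{k(k+1)}\Res_{t=t_0}\frac{D'(t)^{k+1}}{(n-a\mu t^{-1-a})^k}.\label{eq:E}
\end{align}
Our main result is as follows.

\begin{thm}\label{thm:main}
Let $\epsilon>0$ and $L=\lceil22/\epsilon\rceil+1$. For every simple Lie algebra $\g$ of rank $\ell\ge2$ and every $n\ge\ell^{(3+\epsilon)b}$,
\begin{equation}\label{eq:main}
r_\g(n)=\left(1+O_\epsilon\big(n^{-1/(5b)}\big)\right)\frac{K}{n^{\dim\g/(2b)}}\exp\left(An^{\ell/b}+E(n)\right).
\end{equation}
The function $E(n)$ is a finite linear combination of terms $n^\gamma(\log n)^j$ with rational $\gamma<\ell/b$, and in the same range $E(n)=O_\epsilon(n^{-1/(5b)})\,An^{\ell/b}$.
\end{thm}

The error term tends to zero as $n\to\infty$, however $\g$ varies within the stated range. For $\g=\mathfrak{sl}_3$ we have $\ell=2$ and $b=5$, and \eqref{eq:main} reduces to \eqref{eq:romik} once the terms with $\gamma<0$ are dropped. For $\g=\mathfrak{sl}_N$ the leading exponent is $\ell/b=2/(N+2)$, and for large $n$ the theorem covers all $3\le N\le\sqrt{\log n/\log\log n}$. Logarithms have to be allowed in $E(n)$, since $\zeta_\g$ can have double poles on the positive axis \cite{mat2}.

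The next theorem locates the point at which the leading term stops being dominant.

\begin{thm}\label{thm:threshold}
For all $\g$ and all $n\ge1$,
$$c\min\left(1,\frac{\ell}{n^{1/b}}\right)\le1-\frac{\log r_\g(n)}{An^{\ell/b}}\le C\left(\frac{\ell}{n^{1/b}}\right)^{1/3}.$$
Hence, along any sequence of pairs $(\g,n)$, we have $\log r_\g(n)\sim An^{\ell/b}$ if and only if $n^{1/b}/\ell\to\infty$.
\end{thm}

So no formula \eqref{eq:main} with $E(n)=o(An^{\ell/b})$ holds at $n=\ell^b$ as $\ell\to\infty$. In this sense the range of $\log n$ in Theorem~\ref{thm:main} is optimal up to the factor $3+\epsilon$. For $\mathfrak{sl}_N$ the leading term already fails when $N\ge3\sqrt{\log n/\log\log n}$.

If the saddle point is left implicit, a far larger range is possible. Let $t_n$ be the unique positive solution of $-F'(t)=n$.

\begin{thm}\label{thm:saddle}
There is an absolute constant $C_0$ such that for all $\g$ and all $n\ge\ell^{C_0}$,
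\begin{equation}\label{eq:saddle}
r_\g(n)=\left(1+O\left(\Big(\frac{\log\ell}{\log n}\Big)^{1/4}\right)\right)\frac{\exp\big(nt_n+F(t_n)\big)}{\sqrt{2\pi F''(t_n)}}.
\end{equation}
The range $\ell=n^{o(1)}$ in which this is an asymptotic formula cannot be enlarged: for each fixed integer $k\ge1$, if $\g=\mathfrak{sl}_N$, $n=\lfloor N^{k+1/2}\rfloor$ and $N\to\infty$, then the ratio of $r_\g(n)$ to the main term in \eqref{eq:saddle} tends to a limit smaller than $1$.
\end{thm}

\subsection{The Witten zeta function in large rank}

The meromorphic continuation of $\zeta_\g$ is well known \cite{essouabri,KMT}. There is also much recent information about the data entering \eqref{eq:D}. Besides \cite{au,mat1,mat2}, we mention the evaluation of $\zeta_\g(0)$ and $\zeta_\g'(0)$ by Au and Onodera \cite{AO}. What we need is an upper bound whose dependence on $\g$ is explicit. Let $\cP$ be the set of rational numbers with denominator at most $M$, and put $\delta(s)=\min(1,\operatorname{dist}(s,\cP))$.

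\begin{thm}\label{thm:zeta}
The function $\zeta_\g$ is meromorphic on $\C$, with all its poles in $\cP$. If $\sigma=\re s$, $\sigma_+=\max(\sigma,0)$ and $\kappa=M\max(-\sigma,0)$, then
$$|\zeta_\g(s)|\le(2h)^{M\sigma_+}\,\delta(s)^{-\ell}\,\Big(C\ell(\ell+\kappa)(1+|s|)\Big)^{\kappa+5\ell}.$$
\end{thm}

We will use this with $\kappa=O(\ell)$. The important feature is that the exponent is then of order $\ell$, although the Weyl dimension formula has about $\ell^2$ factors.

\subsection{Methods and organization}

The overall plan, a Mellin transform followed by a local central limit theorem in the probabilistic model of Fristedt \cite{fristedt}, is that of \cite{romik}. The new work lies in making each step uniform.

In Section~\ref{sec:geom} we subdivide the Weyl chamber using projections of the Weyl vector. Dividing a cone into sectors according to the relative sizes of the variables is a standard device, familiar from Hepp's work \cite{hepp} and used for Witten zeta functions in \cite{AO}. Our particular sectors have two useful properties. The dimension polynomial, after removal of a monomial factor, is monotone in the sector coordinates, and it has no zeros in the closed unit polydisc. The first property leads to a uniform estimate for $R(x)$ in Section~\ref{sec:count}, and the second to Theorem~\ref{thm:zeta} in Section~\ref{sec:zeta}.

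Section~\ref{sec:lclt} proves the local limit theorem. We replace the minor arc estimates of \cite{romik,BBN} by the monotonicity of $r_\g(n)$, in the spirit of Ingham's Tauberian theorem \cite{ingham}. Section~\ref{sec:proofs} completes the proofs, and Section~\ref{sec:final} lists some open problems.

\section{A subdivision of the Weyl chamber}\label{sec:geom}

Let $I=\{1,\dots,\ell\}$. Identify the real weight space with $\R^\ell$ by means of the fundamental weights $\omega_i$, so that the Weyl vector is $\rho=(1,\dots,1)$. Let $\Phi^+$ be the set of positive coroots, viewed as linear forms with nonnegative integer coefficients. The simple coroots are the coordinates $m_i$. By Weyl's formula, the irreducible representations are indexed by $m\in\N^\ell$, where $\N=\{1,2,\dots\}$, and have dimensions
$$P(m)=\prod_{\alpha\in\Phi^+}\frac{\alpha(m)}{\alpha(\rho)}.$$

We use the standard facts that $\ell+1\le h\le4\ell$, that the heights $\alpha(\rho)$ lie in $[1,h-1]$, and that at most $\ell$ coroots have any given height. The last fact gives
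\begin{equation}\label{eq:heights}
\prod_{\alpha\in\Phi^+}\alpha(\rho)\ge\frac{M!}{\ell^M}\ge\left(\frac h{2e}\right)^M.
\end{equation}

For $J\subseteq I$, let $\Phi_J^+$ be the set of forms in $\Phi^+$ that involve only coordinates in $J$, let $M_J=|\Phi_J^+|$, and let $W_J$ be the corresponding parabolic subgroup. Then $\R^\ell=V_J\oplus V^J$. Here $V_J$ is spanned by the simple roots indexed by $J$, and $V^J=\{m:m_i=0\text{ for }i\in J\}$ is the fixed space of $W_J$. Let $\pi_J$ be the projection onto $V_J$. It is orthogonal for the invariant inner product, and it preserves the coordinates in $J$. Put
$$\rho_J=\pi_J\rho,\qquad\rho^J=\rho-\rho_J,\qquad\Pi_J=\operatorname{conv}(W_J\rho_J).$$
The longest element of $W_J$ sends $\rho_J$ to $-\rho_J$, so $\Pi_J=-\Pi_J$.

\begin{lem}\label{lem:perm}
Let $x\in\Pi_J$.

\smallskip\noindent\textnormal{\textbf{(1)}} If $\alpha\in\Phi^+\setminus\Phi_J^+$, then $|\alpha(x)|\le\alpha(\rho^J)-1\le h-2$.

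\smallskip\noindent\textnormal{\textbf{(2)}} If $J\subseteq J'$, then $x\pm(\rho^J-\rho^{J'})\in\Pi_{J'}$.

\smallskip\noindent\textnormal{\textbf{(3)}} If $0\le m_i\le1$ for all $i\in J$, then $\pi_Jm\in\Pi_J$.
\end{lem}

\begin{proof}
(1) The group $W_J$ permutes $\Phi^+\setminus\Phi_J^+$. So $\alpha$ takes values in $[1,h-1]$ on $\operatorname{conv}(W_J\rho)=\rho^J+\Pi_J$, and this set contains $\rho^J\pm x$.

(2) The vector $u=\rho^J-\rho^{J'}=\rho_{J'}-\rho_J$ is fixed by $W_J$. Hence $\Pi_J+u=\operatorname{conv}(W_J\rho_{J'})\subseteq\Pi_{J'}$. The other sign follows by symmetry.

(3) Both $\pi_Jm$ and $\rho_J-\pi_Jm$ are dominant for the subsystem indexed by $J$. In particular the latter is a nonnegative combination of its simple roots. This is the usual criterion for the dominant vector $\pi_Jm$ to lie in $\operatorname{conv}(W_J\rho_J)$.
\end{proof}

Let $\cC^J=V^J\cap[0,\infty)^\ell$, with Lebesgue measure in the coordinates outside $J$. A \textbf{flag from $J$} is a chain $J=J_0\subset J_1\subset\dots\subset J_k=I$ in which each step adds one element. By Lemma~\ref{lem:perm}(1), each $\rho^{J'}$ lies in the relative interior of $\cC^{J'}$. The cones spanned by $\rho^{J_0},\dots,\rho^{J_{k-1}}$, one for each of the $k!$ flags, therefore form a barycentric subdivision of $\cC^J$. With
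$$u_j=\rho^{J_{j-1}}-\rho^{J_j}\in V_{J_j}\cap V^{J_{j-1}},$$
the cone of a flag is
\begin{equation}\label{eq:cone}
\{\tau_1u_1+\dots+\tau_ku_k:\ 0\le\tau_1\le\dots\le\tau_k\}.
\end{equation}
The Jacobian $\Delta$ of this parametrization is at most $h^k$, because the matrix of the vectors $\rho^{J_{j-1}}$ is triangular with diagonal entries in $[1,h-1]$.

Say that $\alpha$ has \textbf{level} $j\ge1$ if $\alpha\in\Phi^+_{J_j}\setminus\Phi^+_{J_{j-1}}$. Then $\alpha(u_p)=0$ for $p>j$, and $\alpha(u_j)=\alpha(\rho^{J_{j-1}})$. For $x\in\Pi_J$, repeated use of Lemma~\ref{lem:perm}(2) shows that $x\pm u_1\pm\dots\pm u_{j-1}\in\Pi_{J_{j-1}}$ for all choices of signs. Part (1) of the lemma now gives the inequality on which the rest of the paper depends:
\begin{equation}\label{eq:key}
|\alpha(x)|+\sum_{p<j}|\alpha(u_p)|\le\alpha(u_j)-1\le h-2\qquad(x\in\Pi_J).
\end{equation}

We also need a quantitative form of the fact that proper subdiagrams have smaller Coxeter numbers.

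\begin{lem}\label{lem:levi}
Let $|J|=j$ with $1\le j<\ell$, and put $\beta=M_J/M$. Then
$$j-\ell\beta\ge\frac{j(\ell-j)}{2\ell},\qquad\frac{1-\beta}{j-\ell\beta}\le\frac1j+\frac2\ell.$$
\end{lem}

\begin{proof}
We claim that $\beta\le\beta^*(j):=2j^2/(\ell(\ell+j))$. Since $\beta^*(j)/j$ increases with $j$, we may assume that $J$ is connected. If $J$ has type $A_j$, use $M\ge\ell(\ell+1)/2$ and $(j+1)(\ell+j)\le2j(\ell+1)$.

Otherwise $M_J/j^2\le M/\ell^2$, by the classification. Indeed, $M/\ell^2$ equals $1-1/\ell$ for $D_\ell$; it equals $1$ for $B_\ell$, $C_\ell$ and $E_6$; and it equals $3/2$, $9/7$, $15/8$ for $F_4$, $E_7$, $E_8$ respectively. Thus $\beta\le j^2/\ell^2\le\beta^*(j)$, which proves the claim.

The two expressions in the lemma are respectively decreasing and increasing in $\beta$. At $\beta=\beta^*(j)$ they equal $j(\ell-j)/(\ell+j)$ and $1/j+2/\ell$.
\end{proof}

\section{Counting irreducible representations}\label{sec:count}

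Define $v=\vol\{m\in(0,\infty)^\ell:P(m)\le1\}$. By homogeneity, the region $\Omega_x=\{m\in(0,\infty)^\ell:P(m)\le x\}$ has volume $vx^a$.

\begin{prop}\label{prop:count}
We have $1\le v\le(C\ell)^\ell$, and for all $x>0$,
$$0\le vx^a-R(x)\le C\,vx^a\left(\ell x^{-1/M}\right)^{1/3}.$$
\end{prop}

\begin{proof}
The polynomial $P$ increases in each coordinate. Hence $v\ge1$, and comparison with unit cubes gives
\begin{equation}\label{eq:cubes}
\vol\big(\Omega_x\cap[1,\infty)^\ell\big)\le R(x)\le\vol\Omega_x.
\end{equation}
Fix a flag from $\emptyset$, and put $y_j=\tau_j/\tau_{j+1}\in[0,1]$ for $1\le j<\ell$. If $\alpha$ has level $j$, then on the cone \eqref{eq:cone} we have $\alpha(m)=\tau_jU_\alpha(y)$, where
$$U_\alpha(y)=\alpha(u_j)+\sum_{p<j}\alpha(u_p)\,y_p\cdots y_{j-1}.$$
By \eqref{eq:key}, $1\le U_\alpha\le2h$. Consequently
$$P(m)=\tau_\ell^M\,U(y)\prod_{j<\ell}y_j^{M_{J_j}},\qquad U=\prod_{\alpha}\frac{U_\alpha}{\alpha(\rho)}\le(4e)^M,$$
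where we used \eqref{eq:heights}.

\emph{The function $U$ is nonincreasing in each variable.} Fix $\tau_\ell$ and all the $y_p$ except $y_j$. Then $m=y_jw+w'$ with $w\in V_{J_j}$ and $w'\in V^{J_j}$. The factors $U_\alpha$ of level at most $j$ do not involve $y_j$. So, up to an additive constant,
$$\log U=\sum_{\alpha\notin\Phi^+_{J_j}}\log\alpha(y_jw+w').$$
This is concave in $y_j\in[0,1]$, and its derivative at $0$ is $\sum_\alpha\alpha(w)/\alpha(w')$. That sum is a $W_{J_j}$-invariant linear function of $w\in V_{J_j}$, so it vanishes. The assertion follows. In particular $U\ge U(1,\dots,1)=P(\rho)=1$.

Write $\beta_j=M_{J_j}/M$ and $e_j=j-\ell\beta_j$. For $0\le p\le1/3$, let $X_p$ be the integral of $\tau_1^{-p}$ over the part of $\Omega_x$ in our cone. Integrating first over $\tau_\ell$ gives
$$X_p=\frac{\Delta\,x^{(\ell-p)/M}}{\ell-p}\int_{[0,1]^{\ell-1}}U(y)^{-a+p/M}\prod_{j<\ell}y_j^{e_j-1-p(1-\beta_j)}\,dy.$$
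Take $p=0$ and sum over the flags. Lemma~\ref{lem:levi} gives
$$v\le(\ell-1)!\,h^\ell\,\frac{(2\ell)^{\ell-1}}{(\ell-1)!^2}\le(C\ell)^\ell.$$

Now take $p=1/3$, and bound $U^{p/M}$ by $(4e)^p$. Under the product probability measure $\prod e_jy_j^{e_j-1}dy_j$, the increasing function $U^{-a}$ and the decreasing function $\prod y_j^{-p(1-\beta_j)}$ are negatively correlated, by Harris's inequality \cite{harris}. Therefore
$$\frac{X_p}{X_0}\le Cx^{-p/M}\prod_{j<\ell}\left(1-\frac{p(1-\beta_j)}{e_j}\right)^{-1}\le Cx^{-p/M}\prod_{j<\ell}\left(1-\frac pj-\frac{2p}\ell\right)^{-1}\le C\left(\ell x^{-1/M}\right)^p.$$
Here we used Lemma~\ref{lem:levi} and the fact that $p/j+2p/\ell\le2/3$.

Finally, every point of the cone satisfies $m_i\ge\tau_1$ for all $i$. So the points of $\Omega_x$ in the cone that lie outside $[1,\infty)^\ell$ have $\tau_1<1$, and their volume is at most $X_p$. Sum over the flags and use \eqref{eq:cubes}.
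\end{proof}

By partial summation, the only singularity of $\zeta_\g(s)$ in $\re s>a-1/(3M)$ is a simple pole at $s=a$, with residue $av$. Note also that $a\mu\asymp v$.

\begin{cor}\label{cor:F}
For $|\arg t|\le\pi/4$, with $\eta(t)=(\ell|t|^{1/M})^{1/3}$,
\begin{align*}
F(t)&=\mu t^{-a}\big(1+O(\eta(t))\big),\\
-tF'(t)&=a\mu t^{-a}\big(1+O(\eta(t))\big),\\
t^2F''(t)&=a(1+a)\mu t^{-a}\big(1+O(\eta(t))\big).
\end{align*}
\end{cor}

\begin{proof}
The left-hand sides equal $\sum_V\psi_j(t\dim V)=-\int_0^\infty R(x)\,t\psi_j'(tx)\,dx$ for $j=0,1,2$, where
$$\psi_0(w)=-\log(1-e^{-w}),\qquad\psi_1(w)=\frac w{e^w-1},\qquad\psi_2(w)=\frac{w^2e^w}{(e^w-1)^2}.$$
Replacing $R(x)$ by $vx^a$ gives the main terms. In the sector, $|w\psi_0'(w)|$, $|\psi_1'(w)|$ and $|\psi_2'(w)|$ are $O(e^{-|w|/2})$. The error in Proposition~\ref{prop:count} is $O(v\ell^{1/3}x^{a'})$, with $a'=a-1/(3M)\asymp a$. It contributes $O(a^{-1}v\ell^{1/3}|t|^{-a'})$ for $j=0$, and $O(v\ell^{1/3}|t|^{-a'})$ for $j=1,2$.
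\end{proof}

The next lemma shows that the scale $\ell t^{1/M}\asymp1$ is the true limit of these estimates.

\begin{lem}\label{lem:jensen}
For all $t>0$ we have $F(t)\le\big(1-c\min(1,\ell t^{1/M})\big)\mu t^{-a}$.
\end{lem}

\begin{proof}
The function $w\mapsto\psi_0(e^w)$ is convex and decreasing, and $\log P$ is concave. So $\psi_0(tP(m))$ is convex in $m$. Jensen's inequality on the unit cubes centered at the lattice points gives
$$F(t)\le\int_{[1/2,\infty)^\ell}\psi_0(tP(m))\,dm=\int_0^\infty\vol\big(\Omega_x\cap[\tfrac12,\infty)^\ell\big)\frac{t\,dx}{e^{tx}-1}.$$
The function $P^{1/M}$ is concave and homogeneous of degree one, so $P(m+\rho/2)^{1/M}\ge P(m)^{1/M}+1/2$. Hence the volume in the integrand is at most
$$v\,(x^{1/M}-\tfrac12)_+^\ell\le vx^a\exp\big(-\tfrac12\ell x^{-1/M}\big).$$
The exponential is at most $1$ everywhere, and at most $\exp(-\frac12\ell t^{1/M})$ for $x\le1/t$. The range $x\le1/t$ carries at least a fixed proportion of the integral $\int_0^\infty vx^at\,(e^{tx}-1)^{-1}dx=\mu t^{-a}$, and the lemma follows.
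\end{proof}

For smaller $x$ we use cruder information. Guralnick, Larsen and Manack \cite[Theorem~1]{GLM} proved that
\begin{equation}\label{eq:GLM}
R(x)\le x\qquad\text{for all }\g\text{ and all }x>0.
\end{equation}

\begin{lem}\label{lem:growth}
For $x\ge1$,
$$R(x)\ge\frac{\log x}{5\log\ell},\qquad R(2x)\le C\left(1+\frac{\log x}{\log\ell}\right)^2R(x).$$
\end{lem}

\begin{proof}
The representation whose highest weight is $k$ times the highest root has dimension at most $(\dim\g)^k\le\ell^{5k}$. This gives the first bound.

The Dynkin diagram contains a subdiagram $A_p$ with $p\ge\max(1,\ell-2)$, so $p+1\ge\sqrt\ell$. Suppose that $i$ is the $k$th node from the nearer end of this subdiagram. All factors of $P(\rho+\omega_i)$ are at least $1$. Keeping only those from the subdiagram, we get
\begin{equation}\label{eq:fund}
P(\rho+\omega_i)\ge\binom{p+1}k\ge\left(\frac{p+1}k\right)^k\ge(p+1)^{k/(1+\log_2k)}\ge\ell^{\sqrt k/4}.
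\end{equation}
So only $O((1+\log x/\log\ell)^2)$ nodes satisfy $P(\rho+\omega_i)\le2x$.

If $m\ne\rho$ and $P(m)\le2x$, choose $i$ with $m_i\ge2$. Then $i$ is one of these nodes. Replacing $m_i$ by $\lfloor m_i/2\rfloor$ divides $P(m)$ by at least $2$, and for each $i$ this operation is at most two-to-one. The second bound follows.
\end{proof}

\section{The function $\zeta_\g(s)$: proof of Theorem~\ref{thm:zeta}}\label{sec:zeta}

We will write $\zeta_\g$ in terms of integrals over translates of the faces $\cC^J$, and continue those integrals using \eqref{eq:key}. For $z\in\C^\ell$ with all $\re z_i>0$, and $\re s>1$, define
$$\cI_J(z)=\int_{\cC^J}P(z+y)^{-s}\,dy,$$
using the principal branch for each linear factor. In particular $\cI_I(z)=P(z)^{-s}$. The integral converges absolutely because $P$ is divisible by $m_1\cdots m_\ell$. It is holomorphic in $z$, and
\begin{equation}\label{eq:deriv}
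\partial\cI_J/\partial z_i=-\cI_{J\cup\{i\}}\qquad(i\notin J).
\end{equation}

Fix an angle $0<\varphi\le1/h$ and a number $T\ge1$. Let
$$B_J=\big\{m\in[\tfrac12,\infty)^\ell:\ \pi_{J'}m\in T\Pi_{J'}\text{ for all }J'\supseteq J\big\}.$$
These sets are convex and increase with $J$. By parts (1) and (2) of Lemma~\ref{lem:perm}, $B_J$ is stable under the affine map
$$m\mapsto m^*=\pi_Jm+T\rho^J,$$
which leaves the coordinates in $J$ unchanged. Put $\lambda=\frac12(1+\ii\tan\varphi)$ and
$$Z_J=\{\lambda m+\bar\lambda m':\ m,m'\in B_J\}.$$
Since $\lambda+\bar\lambda=1$, the sets $Z_J$ are also convex, increasing with $J$, and stable under $z\mapsto z^*$. As $B_J\subseteq T\Pi_I$, for $z\in Z_J$ and $\alpha\in\Phi^+$ we have
\begin{equation}\label{eq:ZJ}
\tfrac12\le|\alpha(z)|\le2hT,\qquad|\arg\alpha(z)|\le\varphi.
\end{equation}

\begin{lem}\label{lem:orthant}
For $z\in Z_J$, the function $s\mapsto\cI_J(z)$ continues holomorphically to $\C\setminus\cP$. For $\im s\le0$,
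$$|\cI_J(z)|\le\left(\frac{C\ell^4T^2}{\delta(s)}\right)^\ell Y,\qquad\text{where }Y=(2h)^{M\sigma_+}(4eT)^\kappa e^{M\varphi|\im s|}.$$
For $\im s>0$ the same bound holds with an extra factor that depends only on $\g$ and $s$ and is locally bounded on $\C$.
\end{lem}

\begin{proof}
\textbf{Step 1: continuation of $\cI_J(z^*)$.}
Write $z=\lambda m+\bar\lambda m'$ with $m,m'\in B_J$. By \eqref{eq:cone}, $\cI_J(z^*)$ is the sum, over the flags from $J$, of
\begin{equation}\label{eq:flagint}
\Delta\int_{T\le\tau_1\le\dots\le\tau_k}P(\hat z)^{-s}\,d\tau,\qquad\hat z=\pi_Jz+\sum_{j=1}^k\tau_ju_j.
\end{equation}
Set $\tau_0=T$ and $y_j=\tau_{j-1}/\tau_j$. If $\alpha\in\Phi_J^+$, then $\alpha(\hat z)=\alpha(z)$. If $\alpha$ has level $j\ge1$, then $\alpha(\hat z)=\tau_jU_\alpha(y)$, where now
$$U_\alpha(y)=\alpha(u_j)+\sum_{p<j}\alpha(u_p)\,y_{p+1}\cdots y_j+\frac{\alpha(\pi_Jz)}T\,y_1\cdots y_j.$$
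We have $2|\lambda|=1/\cos\varphi\le1+h^{-2}$. So \eqref{eq:key} shows that on the closed unit polydisc
\begin{equation}\label{eq:U}
\re U_\alpha\ge\tfrac12,\qquad|U_\alpha|\le2h.
\end{equation}
Since $d\tau=\prod_j\tau_j\,dy_j/y_j$, the integral in \eqref{eq:flagint} has the form
$$\int_{[0,1]^k}G(y)\prod_jy_j^{w_j}\frac{dy_j}{y_j},\qquad w_j=(M-M_{J_{j-1}})s-(k-j+1),$$
with $G$ holomorphic near the closed polydisc and entire in $s$.

If $f$ is holomorphic near the closed unit disc, $\re w>0$ and $w\notin\Z$, then
$$\int_0^1f(y)y^w\frac{dy}y=\frac{\ii}{1-e^{-2\pi\ii w}}\int_0^{2\pi}f(e^{-\ii\theta})e^{-\ii w\theta}\,d\theta,$$
as one checks on monomials. Applying this in each variable turns \eqref{eq:flagint} into
\begin{equation}\label{eq:torus}
\Delta\prod_{j=1}^k\frac{\ii}{1-e^{-2\pi\ii w_j}}\int_{[0,2\pi]^k}\tau_1\cdots\tau_k\,P(\hat z)^{-s}\,d\theta.
\end{equation}
Here $\tau_j=Te^{\ii\Theta_j}$ with $\Theta_j=\theta_1+\dots+\theta_j$, and the argument of a factor $\alpha(\hat z)$ of level $j$ is taken to be $\Theta_j+\arg U_\alpha$. This formula provides the continuation to $\C\setminus\cP$. Moreover $|1-e^{-2\pi\ii w_j}|\ge c\,\delta(s)$.

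\medskip\noindent\textbf{Step 2: all the arguments in \eqref{eq:torus} are at least $-\varphi$.}
For $\alpha\in\Phi_J^+$ this is \eqref{eq:ZJ}. Let $\alpha$ have level $j\ge1$. By \eqref{eq:U} we have $|\arg U_\alpha|<\pi/2$, so the claim is clear if $\Theta_j+\varphi\ge\pi/2$.

Otherwise $\varphi+\arg\alpha(\hat z)$ lies in $(-\pi/2,\pi)$, and it suffices to show that $\im(e^{\ii\varphi}\alpha(\hat z))\ge0$. We have $\im(e^{\ii\varphi}z)=m\sin\varphi$. Summation by parts, with $\Theta_0=0$, gives
$$\im\big(e^{\ii\varphi}\alpha(\hat z)\big)=\alpha(m^*)\sin\varphi+T\sum_{p=1}^j\big(\sin(\Theta_p+\varphi)-\sin(\Theta_{p-1}+\varphi)\big)\,\alpha(\rho^{J_{p-1}}).$$
Every term on the right is nonnegative, which proves the claim.

By \eqref{eq:ZJ} and \eqref{eq:U}, all the factors $\alpha(\hat z)$ have modulus in $[\frac12,2hT]$. Using \eqref{eq:heights}, we get $(2h)^{-M}\le|P(\hat z)|\le(4eT)^M$. Together with the bound on the arguments, this shows that $|P(\hat z)^{-s}|\le Y$ when $\im s\le0$. Summing over the flags,
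\begin{equation}\label{eq:deep}
|\cI_J(z^*)|\le\left(C\ell^2T/\delta(s)\right)^\ell Y.
\end{equation}
For $\im s>0$ we use instead that the arguments are at most $2\pi(\ell+1)$.

\medskip\noindent\textbf{Step 3: from $z^*$ to $z$.}
Integrating \eqref{eq:deriv} along the segment from $z$ to $z^*$ gives
$$\cI_J(z)=\cI_J(z^*)+\sum_{i\notin J}(z_i^*-z_i)\int_0^1\cI_{J\cup\{i\}}\big(z+\xi(z^*-z)\big)\,d\xi.$$
The segment lies in $Z_J\subseteq Z_{J\cup\{i\}}$, with the same value of $T$, and $\sum_i|z_i^*-z_i|\le4h\ell T$. Downward induction on $|J|$, starting from $J=I$ where $z^*=z$, now gives the continuation of $\cI_J(z)$. The bound \eqref{eq:deep} is multiplied by at most $(1+4h\ell T)^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Let $\gamma_\pm$ be the rays $z=\frac12+ye^{\pm\ii\varphi}$, $y\ge0$, and let $\nu$ be the complex measure equal to $dz/(e^{\mp2\pi\ii z}-1)$ on $\gamma_\pm$. Suppose that $f$ is holomorphic in $\re z>0$, and is $O(|z|^{-\sigma})$ for $\re z\ge\frac12$, with $\sigma>1$. The residue theorem gives the Abel--Plana formula in the form
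$$\sum_{m=1}^\infty f(m)=\int_{1/2}^\infty f(x)\,dx+\int f\,d\nu.$$
To see this, integrate $f(z)/(e^{2\pi\ii z}-1)$ out along $\gamma_-$ and back along $\gamma_+$, and use $1/(1-e^{2\pi\ii z})=1+1/(e^{-2\pi\ii z}-1)$ on $\gamma_+$. Applying the formula in each variable, we get for $\re s>1$
\begin{equation}\label{eq:AP}
\zeta_\g(s)=\sum_{J\subseteq I}\int\cI_J(z)\prod_{i\in J}d\nu(z_i),\qquad z_i=\tfrac12\text{ for }i\notin J.
\end{equation}
Considering $y\le1/4$ and $y>1/4$ separately shows that $|d\nu|\le C\varphi^{-1}e^{-4\varphi y}dy$ on each ray.

Let $z$ be a point in \eqref{eq:AP}, with $z_i=\frac12+y_ie^{\pm\ii\varphi}$ for $i\in J$, and take $T=1+2\sum_iy_i$. Then $z=\lambda m+\bar\lambda m'$, where $m,m'=\re z\pm\cot\varphi\,\im z$ have all coordinates in $[\frac12,T]$. By Lemma~\ref{lem:perm}(3), $z\in Z_J$.

The bound of Lemma~\ref{lem:orthant} is polynomial in $T$. Hence for each $\varphi$, formula \eqref{eq:AP} continues $\zeta_\g$ to $\C\setminus\cP$, with at most poles on $\cP$. Now use
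$$T^{\kappa+2\ell}\le\left(\frac{\kappa+2\ell}\varphi\right)^{\kappa+2\ell}e^{\varphi T}$$
and integrate over the $y_i$. For $\im s\le0$ we obtain
$$|\zeta_\g(s)|\le(2h)^{M\sigma_+}e^{M\varphi|s|}\left(\frac{C\ell^4}{\delta(s)\varphi^2}\right)^\ell\left(\frac{C(\kappa+2\ell)}\varphi\right)^{\kappa+2\ell}.$$
The choice $\varphi=1/(h(1+|s|))$ makes $M\varphi|s|\le\ell/2$ and gives the stated bound. The case $\im s>0$ follows by complex conjugation.
\end{proof}

\begin{cor}\label{cor:mellin}
Let $D$ be given by \eqref{eq:D}. For $|t|\le1$ and $|\arg t|\le\pi/4$,
$$\big|F(t)-\mu t^{-a}-D(t)\big|\le\left(C_L\,\ell^{3L+19}\,|t|^{L/M}\right)^\ell.$$
\end{cor}

\begin{proof}
Expanding the logarithms in \eqref{eq:F} and applying Mellin inversion gives
$$F(t)=\frac1{2\pi\ii}\int_{2-\ii\infty}^{2+\ii\infty}\Gamma(s)\zeta(s+1)\zeta_\g(s)t^{-s}\,ds.$$
Theorem~\ref{thm:zeta} allows us to move the line to $\sigma=-La-1/(2M^2)$. Distinct points of $\cP$ are at least $M^{-2}$ apart, and $-La\in\cP$. So the residues collected sum to $\mu t^{-a}+D(t)$, and on the new line $\delta(s)\ge1/(2M^2)$. On that line we also have $\kappa\le L\ell+1$ and
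$$|\Gamma(s)\zeta(s+1)t^{-s}|\le C_LM^3(1+|s|)^{C_L}e^{-\pi|\im s|/4}\,|t|^{La}.$$
The factor $\delta(s)^{-\ell}$ is at most $(C\ell^4)^\ell$, and
$$\int(1+|s|)^{\kappa+5\ell+C_L}e^{-\pi|\im s|/4}\,|ds|\le(C_L\ell)^{\kappa+5\ell+C_L}.$$
Multiply these bounds with the one in Theorem~\ref{thm:zeta}, and absorb the fixed powers of $\ell$ into $C_L^\ell$.
\end{proof}

\section{Saddle point analysis: a uniform local limit theorem}\label{sec:lclt}

\begin{prop}\label{prop:lclt}
Let $t=t_n$ and $x=1/t$. Suppose that $Z$ exceeds a suitable absolute constant, and that
\begin{equation}\label{eq:Z}
Z\le x,\qquad\log x\le Z\log\ell,\qquad R':=R(x/Z)\ge Z/10.
\end{equation}
Then $r_\g(n)=(1+O(Z^{-1/4}))\,e^{nt+F(t)}/\sqrt{2\pi F''(t)}$.
\end{prop}

\begin{proof}
As in \cite{fristedt,romik}, give the irreducible representations $V$ independent geometric multiplicities with ratios $e^{-t\dim V}$. The total dimension $\mathcal N$ has mean $n$ and distribution
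$$p_k=\mathbb P(\mathcal N=k)=r_\g(k)e^{-kt-F(t)}.$$
Let $y$ run over the numbers $t\dim V$, with multiplicity, and put
$$S_j=\sum_y\frac{y^je^{-y}}{(1-e^{-y})^j}\qquad(j=2,3).$$
Then $S_2=t^2F''(t)$ is the variance of $t(\mathcal N-n)$. We must show that $p_n=(1+O(Z^{-1/4}))\,t/\sqrt{2\pi S_2}$.

\medskip\noindent\textbf{Step 1: moments.}
Put $B=Z^{1/4}$. Clearly $S_2\ge cR(x)\ge cZ$. By Lemma~\ref{lem:growth} and \eqref{eq:Z},
\begin{equation}\label{eq:iterate}
R(2^jx_0)\le(C(Z+j))^{2j}R(x_0)\qquad(1\le x_0\le x,\ j\ge0).
\end{equation}
So the terms with $2^{j-1}<y\le2^j$, where $j\ge1$, contribute at most $C8^je^{-2^{j-1}}(C(Z+j))^{2j}R(x)$ to either sum. If $2^j>B$ then $Z<16^j$. Hence the terms with $y>B$ contribute $O(R(x))$ in total.

For $y\le B$, a term of $S_2$ is at most $1$, and a term of $S_3$ is at most $1+B$ times the corresponding term of $S_2$. Using \eqref{eq:iterate} again, with $x_0=x/Z$, we conclude that
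\begin{equation}\label{eq:moments}
S_3\le CBS_2,\qquad S_2\le CR(Bx)\le R'\exp(C\log^2Z).
\end{equation}

\medskip\noindent\textbf{Step 2: the characteristic function.}
Let $\phi(u)=\mathbb E\,e^{\ii ut(\mathcal N-n)}$. The third derivative of $\log\phi$ is bounded by $\sum_yy^3\sum_kk^2e^{-ky}\le2S_3$. Therefore, if $c_1$ is small enough,
$$\big|\phi(u)-e^{-S_2u^2/2}\big|\le CBS_2|u|^3e^{-S_2u^2/4}\qquad(|u|\le c_1/B).$$
For $c_1/B\le|u|\le Z$ we use only the $R'$ factors of $\phi$ with $y\le1/Z$. Each of them has modulus
$$\left(1+\frac{\sin^2(uy/2)}{\sinh^2(y/2)}\right)^{-1/2}\le(1+cu^2)^{-1/2}.$$
Thus $|\phi(u)|\le\exp(-cR'/B^2)\le\exp(-c\sqrt{R'})$. By \eqref{eq:moments} and $Z\le10R'$, this is $O(Z^{-2}S_2^{-1/2})$. Since $B/\sqrt{S_2}=O(Z^{-1/4})$, the two ranges together give
\begin{equation}\label{eq:L1}
\int_{-Z}^Z\big|\phi(u)-e^{-S_2u^2/2}\big|\,du=O\big(Z^{-1/4}S_2^{-1/2}\big).
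\end{equation}

\medskip\noindent\textbf{Step 3: smoothing.}
Fix a Schwartz function $\chi\ge0$ with integral $1$ whose Fourier transform $\hat\chi(u)=\int\chi(w)e^{-\ii uw}dw$ is supported in $[-1,1]$. For real $\xi$ and $k\in\Z$, set
$$w_k(\xi)=tZ\,\chi\big(Z(t(k-n)-\xi)\big).$$
Since $tZ\le1$, Poisson summation gives $\sum_kw_k(\xi)=1$. The indices outside the window $|t(k-n)-\xi|\le Z^{-1/2}$ have total weight $O(Z^{-1/2})$. By Fourier inversion,
$$\bar p(\xi):=\sum_kw_k(\xi)p_k=\frac t{2\pi}\int_{-Z}^Z\hat\chi(u/Z)\phi(u)e^{-\ii u\xi}\,du.$$
From \eqref{eq:L1} we get $\bar p(\xi)=O(tS_2^{-1/2})$ for all $\xi$. If $|\xi|\le1$, then $\hat\chi(u/Z)e^{-\ii u\xi}=1+O(|u|)$, and so
\begin{equation}\label{eq:smooth}
\bar p(\xi)=\big(1+O(Z^{-1/4})\big)\frac t{\sqrt{2\pi S_2}}\qquad(|\xi|\le1).
\end{equation}

\medskip\noindent\textbf{Step 4: removing the smoothing.}
Adding a trivial summand shows that $r_\g(k)$ is nondecreasing, so $e^{kt}p_k$ is nondecreasing. Given $j$, take $\xi=t(j-n)+Z^{-1/2}$. Every $k$ in the window satisfies $p_k\ge\exp(-2Z^{-1/2})p_j$, whence
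$$p_j\le\big(1+O(Z^{-1/2})\big)\bar p(\xi).$$
This gives $\sup_jp_j=O(tS_2^{-1/2})$. For $j=n$ it gives, by \eqref{eq:smooth}, the required upper bound on $p_n$.

Now take $\xi=-Z^{-1/2}$. Every $k$ in the window satisfies $p_k\le\exp(2Z^{-1/2})p_n$, so
$$\bar p(\xi)\le\exp(2Z^{-1/2})\,p_n+O(Z^{-1/2})\sup_jp_j.$$
With \eqref{eq:smooth}, this is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
Let $x=1/t_n$. Since $\psi_1$ is decreasing, \eqref{eq:GLM} gives
$$n=x\sum_V\psi_1(t_n\dim V)\le x^2\int_0^\infty\psi_1(w)\,dw\le2x^2.$$
Take $Z=\log x/\log\ell$. If $C_0$ is large, then $Z\ge\log n/(3\log\ell)$ is large and $Z\le\sqrt x$. By Lemma~\ref{lem:growth}, $R(x/Z)\ge R(\sqrt x)\ge Z/10$. So Proposition~\ref{prop:lclt} yields \eqref{eq:saddle}.

For the last assertion, fix $k$ and let $\g=\mathfrak{sl}_N$ with $N\to\infty$. In this paragraph and the next, constants may depend on $k$. Consider the highest weights of the representations of dimension at most $N^{k+1}$. By \eqref{eq:fund}, they are supported on nodes at bounded distance from the two ends of the diagram. Their coefficients are also bounded, because $P(\rho+j\omega_i)\ge\binom{\lceil N/2\rceil+j}{j}$. So they belong to a finite list of patterns that does not depend on $N$. By Weyl's formula, the dimension attached to each pattern is a polynomial in $N$ for large $N$. It follows that a fixed number $Q\ge3$ of irreducible representations have dimension $O(N^k)=o(n)$, and that all the others have dimension at least $cN^{k+1}$.

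Let $p$ be the product of the $Q$ small dimensions, one of which is $1$. Counting lattice points in a simplex gives $r_\g(n)\sim n^{Q-1}/((Q-1)!\,p)$. For $t\asymp1/n$, the other representations contribute $o(1)$ to $F$, $tF'$ and $t^2F''$, by \eqref{eq:GLM}. Hence
$$nt_n\to Q,\qquad t_n^2F''(t_n)\to Q,\qquad e^{F(t_n)}\sim t_n^{-Q}/p.$$
The ratio in question therefore tends to $\sqrt{2\pi Q}\,(Q/e)^Q/Q!$, which is less than $1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}}\label{sec:proofs}

Write
$$q=n^{1/b},\qquad\eta=(\ell/q)^{1/3},\qquad\Lambda=nt_0=a\mu t_0^{-a}=(a\mu)^{M/b}q^\ell.$$
Since $a\mu\asymp v$ and $1\le v\le(C\ell)^\ell$, we have
\begin{equation}\label{eq:sizes}
t_0^{1/M}\asymp1/q,\qquad cq^\ell\le\Lambda\le(C\ell q)^\ell.
\end{equation}
Moreover $nt_0+\mu t_0^{-a}=(1+1/a)\Lambda=Aq^\ell$.

Corollary~\ref{cor:F} gives $-F'(t_0e^w)=ne^{-(1+a)w}(1+O(\eta))$ for $|w|\le1/2$. So if $\eta$ is smaller than a suitable absolute constant, then $t_n=t_0(1+O(\eta))$. The same corollary then gives
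\begin{equation}\label{eq:atsaddle}
nt_n+F(t_n)=(1+O(\eta))Aq^\ell,\qquad F''(t_n)=(1+O(\eta))\frac{(1+a)n}{t_0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We have $\log r_\g(n)\le nt_0+F(t_0)$ and $\mu t_0^{-a}\ge\frac35Aq^\ell$. Thus Lemma~\ref{lem:jensen} and \eqref{eq:sizes} give the first inequality.

Since $r_\g(n)\ge1$, in proving the second we may assume that $q/\ell$ is large. Then $\log n/\log\ell\ge\log q$ is large too, and Theorem~\ref{thm:saddle} applies. As $n/t_0=n^2/\Lambda=O(n^2)$, it combines with \eqref{eq:atsaddle} to give
$$\log r_\g(n)\ge(1-C\eta)Aq^\ell-C\log n.$$
Finally, $\log n\le3\ell^2\log q$ and $Aq^\ell\ge c\ell^2q$, so $\log n=O(\eta Aq^\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis says that $\ell\le q^{1/(3+\epsilon)}$, so $\eta\le q^{-2/9}$. Only finitely many pairs $(\g,n)$ in the range have $q$ below a given bound. We may therefore assume that $q$ is large in terms of $\epsilon$.

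\medskip\noindent\textbf{Step 1: the local limit theorem.}
We check \eqref{eq:Z} with $Z=q$. For $x=1/t_n$ we have $x^{1/M}\asymp q$ and $x\asymp n/\Lambda$. Since $M\ge3$ and $M\le2\ell^2\le2q^{2/3}$, the first two conditions hold. Also $(x/q)^{1/M}\ge cq^{2/3}\ge c\ell q^{1/3}$. So Proposition~\ref{prop:count} gives
$$R(x/q)\ge\tfrac12vx^aq^{-a}\ge c\Lambda q^{-a}\ge cq^{4/3}\ge q.$$
Now Proposition~\ref{prop:lclt} and \eqref{eq:atsaddle}, together with $M+b=\dim\g$, yield
\begin{equation}\label{eq:step1}
r_\g(n)=\big(1+O(q^{-1/5})\big)\,K\,n^{-\dim\g/(2b)}\exp\big(nt_n+F(t_n)\big).
\end{equation}

\medskip\noindent\textbf{Step 2: replacing $F$ by a finite sum.}
Put $t=t_0e^w$, and
$$f(w)=e^w+e^{-aw}/a,\qquad d(w)=D(t_0e^w).$$
Then $nt+\mu t^{-a}=\Lambda f(w)$. Our choice of $L$ ensures that $3L+19\le(3+\epsilon)(L-1)$. So Corollary~\ref{cor:mellin} gives, for complex $|w|\le3/4$,
\begin{equation}\label{eq:close}
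\big|nt+F(t)-\Lambda f(w)-d(w)\big|\le(C_L/q)^\ell\le1/q.
\end{equation}
By Cauchy's estimate and the second formula of Corollary~\ref{cor:F}, it follows that
\begin{equation}\label{eq:dprime}
|d'(w)|\le C\eta\Lambda\qquad(|w|\le1/2).
\end{equation}

\medskip\noindent\textbf{Step 3: Lagrange inversion.}
The function $f'(w)=e^{-aw}(e^{(1+a)w}-1)$ has only a simple zero at $0$ in the disc $|w|\le1/2$, and $|f'|\ge c$ on its boundary. By \eqref{eq:dprime} and Rouch\'e's theorem, for $|\xi|<2$ the function $\Lambda f'+\xi d'$ has exactly one zero $w(\xi)$ in the disc, and $w(\xi)$ is holomorphic in $\xi$. The critical value
$$\Xi(\xi)=\Lambda f(w(\xi))+\xi d(w(\xi))$$
satisfies $\Xi(0)=Aq^\ell$ and $\Xi'(\xi)=d(w(\xi))$. The argument principle and an integration by parts give
\begin{align*}
d(w(\xi))-d(0)&=-\frac1{2\pi\ii}\oint_{|w|=1/2}d'(w)\log\left(1+\frac{\xi d'(w)}{\Lambda f'(w)}\right)dw\\
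&=\sum_{k=1}^\infty\frac{(-\xi)^k}k\Res_{w=0}\frac{d'(w)^{k+1}}{(\Lambda f'(w))^k}.
\end{align*}
Integrating over $0\le\xi\le1$, we obtain
\begin{equation}\label{eq:lagrange}
\Xi(1)=Aq^\ell+D(t_0)+\sum_{k=1}^\infty\frac{(-1)^k}{k(k+1)}\Res_{w=0}\frac{d'(w)^{k+1}}{(\Lambda f'(w))^k}.
\end{equation}
Under the substitution $t=t_0e^w$, these residues become the ones in \eqref{eq:E}. By \eqref{eq:dprime}, the $k$th of them is at most $\Lambda(C\eta)^{k+1}$ in absolute value. By \eqref{eq:sizes}, the terms with $k>7\ell$ sum to at most
$$C\eta^2\,(C\ell q\,\eta^7)^\ell\le C\eta^2\,(Cq^{4/3-14/9})^\ell=O(\eta^2).$$
Thus $\Xi(1)=Aq^\ell+E(n)+O(\eta^2)$.

On the real interval $[-\frac12,\frac12]$, the derivative of $\Lambda f+d$ is negative at the left end and positive at the right end. So $\Xi(1)$ is the minimum of $\Lambda f+d$ on this interval. The minimum of the convex function $nt+F(t)$ over the corresponding values of $t$ is attained at $t_n$. By \eqref{eq:close} the two minima differ by at most $1/q$, whence
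$$nt_n+F(t_n)=Aq^\ell+E(n)+O(q^{-1/5}).$$
Together with \eqref{eq:step1} this proves \eqref{eq:main}. Comparison with \eqref{eq:atsaddle} gives the stated bound on $E(n)$.

\medskip\noindent\textbf{Step 4: the form of $E(n)$.}
By Theorem~\ref{thm:zeta}, $D(t)$ is a finite sum of terms $t^{-s}$ times a polynomial in $\log t$, with rational $s<a$. Recall that $\Lambda=a\mu t_0^{-a}$. So the $k$th residue in \eqref{eq:lagrange} is a finite sum of terms $t_0^{ka-s_0-\dots-s_k}$ times a polynomial in $\log t_0$, with all $s_j<a$. Since $t_0$ is a constant multiple of $n^{-M/b}$, the resulting exponents of $n$ are rational and smaller than $aM/b=\ell/b$.
\end{proof}

\section{Final comments}\label{sec:final}

The ranges in Theorems~\ref{thm:threshold} and~\ref{thm:saddle} are best possible. For Theorem~\ref{thm:main} we have determined the range of $\log n$ only up to a constant factor. We end with this problem and two related ones.

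\begin{enumerate}
\item Find the infimum of the numbers $\theta$ for which Theorem~\ref{thm:main} holds, with a suitable $L$, in the range $n\ge\ell^{\theta b}$. Our results show that it lies in $[1,3]$.
\item Suppose that $\ell\to\infty$ and that $n^{1/b}/\ell$ tends to a finite positive limit. Determine whether $\log r_\g(n)/(An^{\ell/b})$ converges, and if so find the limit.
\item Extend Theorem~\ref{thm:main} to compact groups that are not simply connected, and to semisimple groups with a growing number of simple factors.
\end{enumerate}

\end{document}
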